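# The Pólya frequency functions all of whose powers are Pólya frequency functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Pólya frequency functions whose positive integer powers are again Pólya frequency functions. There are five classical families and one infinite series of algebraic families, built from the roots of the trinomials $w^m+zw^{m-1}-1$. The Hirschman–Widder densities with rates in arithmetic progression form the member $m=1$ of this series. We also determine the Pólya frequency functions all of whose positive real powers remain in the class, and the Hirschman–Widder densities with infinitely many integer powers in the class.

## 1. Introduction

A *Pólya frequency (PF) function* is an integrable function $\Lambda:\mathbb R\to[0,\infty)$, non-zero at two or more points, such that $\det(\Lambda(x_j-y_k))\ge0$ for all $x_1<\dots<x_p$ and $y_1<\dots<y_p$. We ignore the value at a jump. The *Hirschman–Widder density* with non-zero real rates $a_1,\dots,a_r$, where $r\ge2$, is the PF function with $\int e^{sx}\Lambda(x)\,dx=\prod_j(1-s/a_j)^{-1}$.

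By the Schur product theorem, every integer power of a positive semidefinite kernel is positive semidefinite. We ask which PF functions have the corresponding property. The following was known.

* The Gaussian, exponential, log-gamma and generalized logistic densities have it. This is classical; see [6, 12, 13].
* Karlin [8] and Khare [9] analysed the real powers of the density of a sum of two exponential variables.
* Belton, Guillot, Khare and Putinar [2] showed that only homotheties preserve the whole PF class under composition.
* In [1, Theorem 1.4] they showed that for almost every choice of $r\ge3$ positive rates, no polynomial in the density other than a homothety is PF. They also showed that every power is PF if the rates form an arithmetic progression.

These results leave open what happens on the exceptional null set, and they give no classification of smooth PF functions with the property. We give the complete classification.

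Call $\Lambda(x)$ and $C\Lambda(\alpha x+\beta)$ *equivalent* if $C>0$ and $\alpha\ne0$. For $z\ge0$ and an integer $m\ge2$, let $w_m(z)$ be the positive root of
$$w^m+zw^{m-1}=1,$$
and put $w_1(z)=\max(1-z,0)$.

**Theorem A.** *The function $\Lambda^n$ is PF for every integer $n\ge1$ if and only if $\Lambda$ is equivalent to one of the following.*

1. $e^{-x^2}$.
2. $\min(e^{-ax},e^{bx})$, *with $a,b>0$.*
3. $\mathbf 1_{x>0}\,x^Ne^{-x}$, *with $N\ge0$ an integer.*
4. $\exp(-ax-e^{-x})$, *with $a>0$.*
5. $e^{-ax}(1+e^{-x})^{-N}$, *with real $N>a>0$.*
6. $e^{-ax}\,w_m(e^{-x})^N$, *with $m,N$ positive integers, $a>0$ and $(m-1)a<N$.*

Family 6 with $m=1$ is the arithmetic-progression family of [1]. The cases $m\ge2$ appear to be new in this context. For example, $m=2$ gives $\exp(-ax-N\operatorname{arsinh}e^{-x})$ with $0<a<N$.

**Theorem B.** *A Hirschman–Widder density has infinitely many integer powers that are PF if and only if $r=2$, or its rates have one sign and form a possibly constant arithmetic progression.*

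**Corollary C.**

(a) *The one-sided PF functions all of whose integer powers are PF are, up to equivalence, the exponential density and the arithmetic-progression densities of* [1].

(b) *The function $\Lambda^t$ is PF for every real $t>0$ if and only if $\Lambda$ is equivalent to the exponential density or to a member of family 1, 2, 4 or 5.*

Section 8 gives a density outside the list whose square and cube are PF.

**Method.** As $n\to\infty$, the Laplace transforms of $\Lambda^n$ show that the inverse function $g$ of $-\Lambda'/\Lambda$ is a Pick function. Outside the elementary cases, the poles of these transforms lie on lattices. The Szegő–Helson periodicity theorem then forces every analytic boundary arc of the image of $g$ to be horizontal. We prove enough analytic continuation to conclude that $g$ is a conformal map onto a strip, possibly with one slit.

## 2. Tools and sufficiency

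Write $\mathbb H$ for the upper half-plane and $\mathcal P$ for the Poisson integral on it.

**Schoenberg's theorem** [12]. A function $\Lambda$ is PF exactly when $M(s)=\int e^{sx}\Lambda(x)\,dx$ converges near $\operatorname{Re}s=0$ and
$$1/M(s)=Ce^{-\gamma s^2+\delta s}\prod_j(1-s/\lambda_j)e^{s/\lambda_j},$$
with $C>0$, $\gamma\ge0$, $\delta$ and $\lambda_j$ real, and $0<\gamma+\sum\lambda_j^{-2}<\infty$. PF functions are log-concave.

Let $a$ and $-b$ be the positive and negative poles of $M$ nearest to $0$, taken infinite if absent, and put $I=(-b,a)$. Shifting the contour in the inversion formula gives the asymptotic expansion
$$\Lambda(x)\sim\sum_{\lambda>0}Q_\lambda(x)e^{-\lambda x}\qquad(x\to+\infty),\tag{2.1}$$
valid to every exponential order. Here $\lambda$ runs over the distinct positive poles, and $Q_\lambda$ is a non-zero polynomial of degree one less than the order of $\lambda$. If $\Lambda^n$ is PF, its poles can therefore be read off from the $n$th power of (2.1).

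**Pick functions.** These are the holomorphic maps $h:\mathbb H\to\mathbb H\cup\mathbb R$. They satisfy $\operatorname{Im}h=c\operatorname{Im}s+\pi\mathcal P[\mu]$ with $c\ge0$ and $\mu\ge0$. We have $h(s)=O(|s|)$ as $s\to\infty$ non-tangentially, and also along any real half-line on which $h$ is holomorphic and real.

Suppose a sequence of Pick functions is holomorphic and real on an interval, and their primitives converge pointwise there. Then the functions converge locally uniformly on that interval and off $\mathbb R$, and their measures converge vaguely. We call this *Pick compactness*.

We also use four standard theorems.

* **Helson** [5; see also 3]. A two-sided sequence with finitely many values is periodic if its distributional Fourier transform vanishes on an arc.
* **Fabry.** If the non-zero coefficients of a power series have density zero, its circle of convergence is a natural boundary.
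* **Krein, Cartwright–Levinson** [10, Lectures 16–17]. Let $\Psi$ be a real entire function with real zeros that is a quotient of bounded holomorphic functions in $\mathbb H$. Then for some $\tau\ge0$ we have $\log|\Psi(s)|\le\tau|\operatorname{Im}s|+o(|s|)$ and $\log|\Psi(iy)|=\tau|y|+o(|y|)$, and the positive zeros have density $\tau/\pi$.
* **Subharmonic compactness** [7, §3.2]. A sequence of subharmonic functions on $\mathbb C$, locally bounded above, has a subsequence tending either to $-\infty$ locally uniformly or in $L^1_{\rm loc}$ to a subharmonic function. In the second case the gradients converge in $L^1_{\rm loc}$, and the upper limit of the maxima on a compact set is at most the maximum of the limit.

**Lemma 2.1.** *An injective Pick function that continues meromorphically, with real values, across $\mathbb R$ minus a finite set is a Möbius automorphism of $\mathbb H$.*

*Proof.* The reflected function is injective off $\mathbb R$. Near each exceptional point and near $\infty$, it therefore omits the image of some disc in $\mathbb H$. By the Casorati–Weierstrass theorem it is rational, and injectivity makes its degree one. ∎

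**Sufficiency in Theorem A.** Each family is closed under integer powers, up to equivalence. Families 1–3 are PF by Schoenberg's theorem. With $\sigma=a-s$, the transforms of families 4 and 5 are $\Gamma(\sigma)$ and $\Gamma(\sigma)\Gamma(N-\sigma)/\Gamma(N)$, so these are PF too.

For family 6, integrate by parts and substitute $v=w^m$. This gives Mellin's formula [11], valid for real $N>0$:
$$\int_0^\infty z^{\sigma-1}w_m(z)^N\,dz=\frac Nm\,\frac{\Gamma(\sigma)\,\Gamma\big((N-(m-1)\sigma)/m\big)}{\Gamma\big(1+(N+\sigma)/m\big)}.\tag{2.2}$$
The denominator has poles at $\sigma=-N-mj$ for $j\ge1$. They are cancelled by poles of the numerator exactly when $N$ is an integer. In that case the reciprocal of (2.2) is a real entire function of order at most one with real zeros. Thus a function of the form 6 is PF if and only if $N$ is an integer.

The same integrality condition holds in family 3, whose transform is $\Gamma(N+1)(1-s)^{-N-1}$. So Corollary C follows from Theorem A.

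## 3. The limiting Pick function and the poles

Assume from now on that every $\Lambda^n$ is PF, with transform $M_n$ and Gaussian parameter $\gamma_n$. Put
$$V=-\log\Lambda,\qquad H(s)=\sup_x\,(sx-V(x)),\qquad H_n(s)=\tfrac1n\log M_n(ns).$$
Since $L^n$ norms tend to the supremum norm, $H_n\to H$ on $I$. The derivative $g_n=H_n'$ is the Pick function
$$g_n(s)=2n\gamma_ns+\text{const}+\int\Big(\frac1{\lambda-s}-\frac1\lambda\Big)d\mu_n(\lambda),$$
where $\mu_n$ puts mass $1/n$ at $\lambda/n$ for each pole $\lambda$ of $M_n$, counted with multiplicity.

By Pick compactness, $H$ continues holomorphically off $\mathbb R\setminus I$, the functions $g_n$ tend to $g:=H'$, and $\mu_n$ tends vaguely to the measure $\mu$ of $g$. Also $n\gamma_n$ is bounded.

The convex function $V$ is the Legendre transform of $H$. If $g$ is constant, we get family 2, or family 3 with $N=0$. So assume $g$ is non-constant. Then $g'>0$ on $I$, the function $V$ is real-analytic on $g(I)$, and
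$$g(V'(x))=x\qquad(x\in g(I)).\tag{3.1}$$
To the right of $g(I)$, the function $V$ is affine with slope $a$ if $a<\infty$, and infinite if $a=\infty$. The left side is analogous.

**Lemma 3.1.** *If $M$ has exactly one distinct positive pole, then $\Lambda$ is equivalent to a member of family 3.*

*Proof.* Let $Q=Q_a$. The only positive pole of $M_n$ is $na$, with order $n\deg Q+1$. So $\mu=(\deg Q)\delta_a$ on $(0,\infty)$.

Suppose $\deg Q=0$. Then $g$ is holomorphic at $a$, and $V''$ jumps from $1/g'(a)$ to $0$ at $g(a)$. Hence no $\Lambda^n$ is $C^2$. By Fourier inversion, $\gamma_n=0$ and $M_n$ has at most three poles. Then $g_n'\to0$, a contradiction.

So $g$ has a simple pole at $a$, and $V'$ is holomorphic at $x=\infty$. The function $V-ax+\log Q$ decays exponentially and its derivative is holomorphic at $\infty$, so it vanishes. Thus $\Lambda=Qe^{-ax}$ on $g(I)=(x_-,\infty)$, and integrability gives $x_->-\infty$.

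If $b$ were finite, $-b$ would be simple and the only negative pole. The previous paragraph, reflected, excludes this. Hence $\Lambda=0$ to the left of $x_-$, and $e^{-sx_-}M(s)$ is a rational function with one pole and no zeros. ∎

**Lemma 3.2.** *Suppose $M$ has at least two distinct positive poles, the smallest being $a<a+d$. Then all its positive poles are simple and lie in $a+d\,\mathbb Z_{\ge0}$.*

*Proof.* Put $Q=Q_a$ and $R=Q_{a+d}$. For fixed $j$, the coefficient of $e^{-(na+jd)x}$ in $\Lambda^n$ is
$$\sum_{i\le j}\binom ni Q^{n-i}R_{ij},$$
where the polynomials $R_{ij}$ do not depend on $n$ and $R_{jj}=R^j$. For large $n$ this is non-zero and divisible by $Q^{n-j}$. If $\deg Q>0$, every $j$ contributes mass at least $1-o(1)$ to $\mu_n$ near $a$. This contradicts vague convergence, so $Q$ is constant.

The log-concave function $e^{ax}\Lambda(x)$ tends to $Q$, so it is non-decreasing and $R(x)<0$ for large $x$. Choose $x_n\to\infty$ with $n|R(x_n)|e^{-dx_n}=Q$. The log-concave functions
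$$f_n(x)=\big(e^{a(x+x_n)}\Lambda(x+x_n)/Q\big)^n\le1$$
tend pointwise to $\exp(-e^{-dx})$. Hence $\int e^{sx}f_n\,dx\to\Gamma(-s/d)/d$ for $s<0$. This integral is $M_n(na+s)$ times an exponential. By Pick compactness, the counting measure of the poles of $M_n(na+\cdot)$ tends vaguely to $\sum_{j\ge0}\delta_{jd}$.

Suppose $a+t$ is the least positive pole of $M$ that is multiple or has $t\notin d\mathbb Z$. The coefficient of $e^{-(na+t)x}$ in $\Lambda^n$ is $nQ^{n-1}Q_{a+t}$ plus a constant, and the constant is zero if $t\notin d\mathbb Z$. So every $M_n(na+\cdot)$ has a multiple or off-lattice pole at $t$. This contradicts the limit just found. ∎

If $M$ has no poles, $\Lambda$ is Gaussian. After reflecting and rescaling, we may therefore assume
$$e^{ax}\Lambda(x)\sim F(e^{-x}),\qquad F\in\mathbb R[[z]],\quad F(0)>0>F'(0).$$
We may also assume that $M$ either has no negative poles, or satisfies the reflected Lemma 3.2 with some spacing $d'$.

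All poles of $M_n$ are then simple and lie in $(na+\mathbb Z_{\ge0})\cup(-nb-d'\mathbb Z_{\ge0})$. Thus $\mu=\rho(\lambda)\,d\lambda$, with $\rho\le1$ on the right and $\rho\le1/d'$ on the left, and
$$0\le\operatorname{Im}g_n(s)\le C(1+\operatorname{Im}s)\qquad(\operatorname{Im}s\ge1/n).\tag{3.2}$$
Since $\partial_y\operatorname{Re}H(\lambda+iy)=-\operatorname{Im}g$, the function $\operatorname{Re}H$ has continuous boundary values $U(\lambda)$ on $\mathbb R$. Put $u(\kappa)=U(a+\kappa)$ for $\kappa\ge0$.

## 4. Analytic boundary arcs are horizontal

**Lemma 4.1.** *The derivative $g'$ has no zeros in $\mathbb H$. If $g$ continues holomorphically from $\mathbb H$ across a real interval $J$, then $\operatorname{Im}g$ is constant on $J$.*

*Proof.* Let $W$ be a thin simply connected neighbourhood of an arc that runs through $\mathbb H$ from a point of $I$ to a point of $\mathbb H\cup J$. Choose it so that $g$ is holomorphic and $g'\ne0$ near $\overline W$. The equation
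$$\int_s^\zeta(t-s)g'(t)\,dt=v^2/2$$
has a holomorphic solution $\zeta(s,v)=s+v/\sqrt{g'(s)}+\cdots$ for $s$ near $\overline W$ and $|v|<2\varepsilon$. By Laplace's method,
$$S_n(s):=\int_{-\varepsilon}^{\varepsilon}e^{-nv^2/2}\,\partial_v\,g(\zeta(s,v))\,dv=\sqrt{2\pi g'(s)/n}\,\big(1+O(1/n)\big)$$
uniformly. Put $E_n=g_n-g-S_n'/(nS_n)$.

For $s\in I$ we have
$$M_n(ns)e^{-nH(s)}=\int e^{-n(V(x)-sx+H(s))}\,dx.$$
The substitution $x=g(\zeta(s,v))$ shows that $S_n(s)$ is the part of this integral where $V(x)-sx+H(s)\le\varepsilon^2/2$. By convexity, the remainder and its $s$-derivative are exponentially small. So $E_n=O(e^{-cn})$ on a subinterval of $I$. Since $E_n$ is uniformly bounded near that subinterval, the two-constants theorem gives the same estimate, with a smaller $c$, on a disc in $W\cap\mathbb H$.

By (3.2), for small fixed $\delta>0$ the function $\tanh(\delta E_n(s+i/n))$ is bounded by $1$ on $W\cap\mathbb H$. A second use of the two-constants theorem gives
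$$|\tanh(\delta E_n(s+i/n))|\le e^{-cn\,\omega(s)},\tag{4.1}$$
where $\omega$ is the harmonic measure of a fixed smaller disc in $W\cap\mathbb H$.

It follows that $n(g_n-g)\to g''/(2g')$ locally uniformly on $\mathbb H\setminus\{g'=0\}$. The left side is holomorphic in $\mathbb H$, so the right side has no residues. This proves the first assertion.

Now let the arc end at $\lambda\in J$ with $g'(\lambda)\ne0$. Near $\lambda$ we have $\omega(s)\ge c\operatorname{Im}s$. Hence, for $x\in\mathbb R$ and $y\ge y_0$,
$$\limsup_n\Big|g_n\Big(\lambda+\frac{x+iy}{n}\Big)-g(\lambda)\Big|\le Ce^{-cy},$$
with constants independent of $x$ and $y$.

Along a subsequence, the poles of $M_n$ translated by $-n\lambda$ converge locally to a subset $S$ of a translate of $\mathbb Z$ or $d'\mathbb Z$. Let $\nu$ be the counting measure of $S$. Taking imaginary parts gives
$$\sup_x\big|\pi\mathcal P[\nu](x+iy)-\operatorname{Im}g(\lambda)\big|\le Ce^{-cy}.$$
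The Fourier transform of $\mathcal P[\nu](\cdot+iy)$ is $e^{-y|\xi|}\hat\nu$. Letting $y\to\infty$ shows that $\hat\nu$ vanishes on $(0,c)$. By Helson's theorem, $S$ is periodic.

The same estimate shows that $\operatorname{Im}g(\lambda)/\pi$ is the density of $S$, which lies in $\mathbb Q\cup\mathbb Q/d'$. A continuous function on $J$ with countably many values is constant. ∎

We will use this in the following form.

> **(H)** Suppose a continuation of $V'$ is holomorphic across an analytic arc and real on it. Suppose also that on one side it takes values in $\mathbb H$ and satisfies $g(V'(x))=x$. Then the arc is horizontal.

Indeed, wherever $V''\ne0$, the local inverse of $V'$ continues $g$ across a real interval.

## 5. Convergence of the series, and Theorem B

The next lemma passes from high powers of a series to the series itself. It is the only step that needs all large exponents rather than a subsequence. The idea is related to Wiener–Hopf factorization and to the one-variable case of [4].

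**Lemma 5.1.** *Let $f\in\mathbb C[[z]]$ with $f(0)\ne0$, let $p\ge1$ be an integer, and let $\varphi$ be continuous on $[0,p]$. Suppose that*
$$|[z^k]f^n|\le e^{n\varphi(k/n)+o(n)}\quad\text{uniformly for }0\le k\le pn.$$
*Let $P(z,y)$ be the formal Weierstrass polynomial of $z^p-yf(z)$, monic of degree $p$ in $z$. Then:*

(a) *The coefficients of $P$ converge for $|y|<e^{-\varphi(p)}$.*

(b) *The series $f$ converges near $0$, and $P(z,z^p/f(z))=0$.*

(c) *If $\varphi(\kappa)=\log B-\kappa\log r$, then $|[z^{p-1}]f|\le pBr^{1-p}$.*

*Proof.* Write $z^p-yf=PE$, with $P(z,0)=z^p$, $E\in\mathbb C[[z,y]]$ and $E(z,0)=1$. Compare the negative powers of $z$ in
$$\log(1-yz^{-p}f)=\log(z^{-p}P)+\log E.$$
This shows that the Newton power sums of the roots of $P$ are
$$\sigma_j(y)=j\sum_{n\ge1}\frac{y^n}{n}\,[z^{pn-j}]f^n.$$
They converge for $|y|<e^{-\varphi(p)}$, and Newton's identities give (a).

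The formal series $y=z^p/f(z)$ solves $P(z,y)=0$, and $\partial_yP(0,0)=-f(0)\ne0$. The implicit function theorem gives (b).

In case (c), for each $|y|<r^p/B$ we have $|\sigma_j(y)|\le C_y\,jr^j$ for all $j$. So all roots of $P(\cdot,y)$ have modulus at most $r$, and $|\sigma_1(y)|\le pr$. Cauchy's estimate for $\sigma_1'(0)$ gives (c). ∎

Write $F^n=\sum_kc_k(n)z^k$.

**Lemma 5.2.** *For each $p$ we have $|c_k(n)|\le e^{nu(k/n)+o(n)}$, uniformly for $k\le pn$. The series $F$ converges near $0$, and $\Lambda(x)=e^{-ax}F(e^{-x})$ for large $x$.*

*Proof.* Let $\Psi_n=1/M_n$. If $c_k(n)\ne0$, then $\lambda=na+k$ is a zero of $\Psi_n$ and $|c_k(n)|=1/|\Psi_n'(\lambda)|$. The zeros are uniformly separated, so
$$\frac{|\Psi_n(\lambda+iy)|}{|\Psi_n'(\lambda)|}=ye^{\gamma_ny^2}\prod_{\lambda'\ne\lambda}\Big(1+\frac{y^2}{(\lambda-\lambda')^2}\Big)^{1/2}\le e^{\gamma_ny^2+Cy}.$$
Taking $y=n\varepsilon$ gives $\frac1n\log|c_k(n)|\le\operatorname{Re}H_n(a+k/n+i\varepsilon)+C\varepsilon$. Let $n\to\infty$ and then $\varepsilon\to0$ to obtain the bound. Convergence follows from Lemma 5.1(b).

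Next write $z\frac{d}{dz}\log F(-z)=\sum_{j\ge1}q_jz^j$, with $q_1>0$ and $|q_j|\le q_1K^{j-1}$. The numbers $e_k=(-1)^kc_k(n)$ satisfy $ke_k=n\sum_jq_je_{k-j}$. By induction,
$$e_k\ge\frac{nq_1}{2k}\,e_{k-1}>0\qquad\Big(1\le k\le\frac{nq_1}{6K}\Big),$$
because the terms with $j\ge2$ total at most $q_1e_{k-1}\sum_{i\ge1}3^{-i}$ in modulus.

Hence $\rho=1$ immediately to the right of $a$, and $g(s)+\log(a-s)$ is holomorphic at $a$. So $z=e^{-g(s)}$ is a local coordinate at $a$. By (3.1), $V'$ is a holomorphic function of $z=e^{-x}$ near $0$, with value $a$ at $0$. Thus $e^{ax}\Lambda(x)$ is holomorphic in $z$, and its Taylor series must be $F$. ∎

In particular, $V'=a+zF'(z)/F(z)$ with $z=e^{-x}$. Let $\Sigma=\{0<\operatorname{Im}x<\pi\}$. Since $F'(0)<0$, we have $\operatorname{Im}V'>0$ in $\Sigma$ when $\operatorname{Re}x$ is large.

**Lemma 5.3.** *Let $D\subset\Sigma$ be a domain containing all points of $\Sigma$ with large real part, and such that $D+t\subset D$ for $t>0$. If $V'$ continues meromorphically to $D$, then it maps $D$ injectively into $\mathbb H$, and $g(V'(x))=x$ on $D$.*

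*Proof.* Let $D_1$ be the component of $\{x\in D:V'(x)\in\mathbb H\}$ that contains the points with large real part. The identity (3.1) continues to $D_1$. If $D_1\ne D$, its boundary in $D$ contains an analytic arc on which $V'$ is real. By (H) the arc is horizontal. So $V'$ is real on a whole horizontal ray in $\Sigma$ going to the right, which is impossible. ∎

**Proposition 5.4.** *Suppose $V'$ is meromorphic in $\Sigma$ and continues meromorphically, with real values, across $\partial\Sigma$ minus a finite set. Then $\Lambda$ is equivalent to a member of family 4, family 5, or family 6 with $m=1$. This applies in particular when $F$ is entire.*

*Proof.* The map $x\mapsto-e^{-x}$ takes $\Sigma$ onto $\mathbb H$. By Lemmas 5.3 and 2.1, $zF'/F=-\alpha z/(1+\beta z)$ with $\alpha>0$ and $\beta$ real. So $F$ is a multiple of $e^{-\alpha z}$ or of $(1+\beta z)^{-\alpha/\beta}$. The cases $\beta=0$ and $\beta>0$ give families 4 and 5. If $\beta<0$, the continuous log-concave function $\Lambda$ vanishes exactly on the half-line ending at the zero of $F(e^{-x})$, and (2.2) makes the exponent an integer. ∎

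**Proof of Theorem B.** Sufficiency is contained in Section 2. For necessity, let $n$ run only through the exponents for which $\Lambda^n$ is PF. The arguments of Sections 3–5 are unchanged, except that we omit Lemma 5.1. It is not needed, because $F$ is a polynomial. So $\Lambda$ belongs to the list in Theorem A. The Hirschman–Widder densities in that list lie in families 2 and 3 and in family 6 with $m=1$. ∎

## 6. Locating the singularities

We may now assume that $F$ has finite radius of convergence. If $M$ has negative poles, we may assume the same for the corresponding series at $-\infty$. Translate so that $F$ has radius $1$.

Since $M$ has infinitely many poles, $\Lambda$ is smooth. It is positive and real-analytic on $g(I)=(x_-,\infty)$ and vanishes elsewhere. The function $e^{-ax}F(e^{-x})$ is not flat at any $x>0$, so $x_-\le0$. Hence this formula continues $\Lambda$ to $\operatorname{Re}x>0$.

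Lemma 5.3 gives $\partial_y\log|\Lambda(x+iy)|=\operatorname{Im}V'>0$ in the right half of $\Sigma$. Therefore, for $0<r<1$,
$$|F(re^{i\eta})|\text{ increases from }F(r)>0\text{ to }F(-r)\text{ as }\eta\text{ goes from }0\text{ to }\pi.\tag{6.1}$$

On the top edge of this half-strip, $V'=a+\kappa(r)$, where $\kappa(r)=r\frac d{dr}\log F(-r)$. Since $\operatorname{Im}V'>0$ below the edge, $\kappa(r)$ increases strictly, from $0$ to some $\kappa_0\le\infty$. Moreover $g(a+\kappa(r))=-\log r+i\pi$. Thus
$$\rho(a+\kappa)=1\quad\text{and}\quad u'(\kappa)>0\qquad(0<\kappa<\kappa_0).\tag{6.2}$$

Splitting the Laplace integral at $x_1=-\log r$ gives
$$M_n(s)=\int_{-\infty}^{x_1}e^{sx}\Lambda^n\,dx+\sum_kc_k(n)\frac{e^{(s-na-k)x_1}}{na+k-s}.\tag{6.3}$$
Estimate the integral by monotonicity of $e^{ax}\Lambda$, and the sum by the Cauchy–Schwarz inequality and Parseval's identity. We obtain
$$\operatorname{Re}H(s)\le\log F(-r)-(\operatorname{Re}s-a)\log r\qquad(s\in\mathbb H,\ \operatorname{Re}s>a).$$
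So $g$ has no linear term, and $\operatorname{Im}g=\pi\mathcal P[\rho]$ is bounded. If $\kappa_0<\infty$, then $B=\lim_{r\to1}F(-r)$ is finite, $|F|\le B$, and $u\le\log B$.

We need the following consequence of Lemma 5.1.

> **(P)** Suppose $\kappa_0<\infty$, $|z_0|=1$, and $\kappa=p/q>0$ is rational. If $\sup|z|^\kappa/|F(z)|<e^{-u(\kappa)}$ on the radius $[0,z_0)$, then near $z_0$ the function $F$ is given by a convergent Puiseux series with non-zero constant term.

To see this, apply Lemma 5.1 to $f=F^q$ with $\varphi(t)=qu(t/q)$. The identity $P(z,z^p/F^q)=0$ continues along the radius. The cluster set of $z^p/F^q$ at $z_0$ along the radius is compact and connected. It lies in the zero set of $P(z_0,\cdot)$, which is discrete because $P(z_0,0)\ne0$. So $z^p/F^q$ has a limit, and the limit is non-zero because $F$ is bounded. Puiseux's theorem at the limit point gives (P).

**Lemma 6.1.** *The function $\Lambda$ is positive on all of $\mathbb R$.*

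*Proof.* Suppose not. Then $M$ has no negative poles, and $g_1$ and $g$ are bounded below on $(-\infty,0)$. Hence $\int d\mu_1/\lambda$ and $\int d\mu/\lambda$ are finite. By Fabry's theorem the unit circle is a natural boundary for $F$, and (6.2) gives $\kappa_0<\infty$.

If $u=\log B$ throughout $(\kappa_0,\infty)$, then $g$ continues across $(a+\kappa_0,\infty)$ by reflection, with $\operatorname{Re}g=0$ there. Lemma 4.1 would make $g$ constant. So $u(\kappa)<\log B$ for some rational $\kappa>\kappa_0$.

The function $r^\kappa/F(-r)$ increases to $1/B$, so (P) applies at $z_0=-1$. Then $F$ continues across points of the circle near $-1$, a contradiction. ∎

Put $u_*=\liminf_{\kappa\to\infty}u(\kappa)$.

**Lemma 6.2.** *Suppose $\kappa_0<\infty$. Then $\ell(\eta)=\lim_{r\to1}\log|F(re^{i\eta})|$ exists, is finite, and is strictly increasing on $[0,\pi]$. If $\ell(\eta)>u_*$, then $F$ is regular at $e^{\pm i\eta}$.*

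*Proof.* By (6.1) and Lemma 6.1, $\log|F|$ is a bounded harmonic function whose boundary function is even and non-decreasing on $[0,\pi]$. So its radial limits exist everywhere. If they were constant on an arc, $V'$ would continue by reflection across a vertical segment and be real on it. This contradicts (H).

Let $z_0=e^{i\eta}$ and $u_*<u_1<\ell(\eta)$. Take rationals $\kappa=p/q\to\infty$ with $u(\kappa)<u_1$. For large $\kappa$ we have $|z|^\kappa/|F|\le e^{-u_1}$ along the radius, so (P) applies.

Suppose the Puiseux series is ramified, and let $\widetilde F\not\equiv F$ be another of its branches. On a fixed final piece of the radius we have $|\widetilde F|>e^{u_1}$. Continuing around $z_0$ and then along this piece gives $P(z,z^p/\widetilde F^q)=0$ there, for each of our $\kappa$. On a fixed compact subsegment inside the disc, $|z^p/\widetilde F^q|<B^{-q}$ once $\kappa$ is large.

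For $|y|<B^{-q}$, Rouché's theorem shows that $z^p-yF^q$ has exactly $p$ zeros in the unit disc. By uniqueness in the preparation theorem and the identity theorem, these are the roots of $P(\cdot,y)$. Hence $\widetilde F^q=F^q$ on the subsegment. Since $\widetilde F/F\to1$ at $z_0$, we get $\widetilde F\equiv F$, a contradiction. ∎

Since $F$ has a singular point on the unit circle, Lemma 6.2 gives $u_*\ge\ell(0)$ when $\kappa_0<\infty$. When $\kappa_0=\infty$, the function $u$ is increasing by (6.2). In both cases $u$ is bounded below.

**Lemma 6.3.** *The transform $M$ has negative poles, and $\Lambda(x)=e^{bx}F_-(e^{d'x})$ for $x<0$, where $F_-$ has radius $1$. There is $\theta>0$ such that*
$$\operatorname{Re}H(s)=\mathcal P[U](s)-\theta\operatorname{Im}s,\tag{6.4}$$
*with $U$ bounded below, and $g(s)\to i\theta$ as $s\to\infty$ non-tangentially. We have $\theta\le\pi$, with equality if $\kappa_0=\infty$, and the analogous statement holds on the left with $\pi/d'$. Finally, $\Lambda$ is holomorphic in $|\operatorname{Im}x|<\theta$.*

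*Proof.* If there are negative poles, let $\operatorname{Re}x<\xi$ be the half-plane of convergence of the series at $-\infty$. Then $\xi\le0$, since otherwise $\Lambda$, and hence $F$, would be entire. The lower bound for $u$, reflected and translated, reads $U(\lambda)\ge\xi\lambda-C$ for $\lambda\le0$. If there are no negative poles, this holds with $\xi=-1$, because $H(\lambda)\ge-\lambda-V(-1)$.

So $U$ is bounded below on $\mathbb R$. As $\operatorname{Im}g$ is bounded, $\operatorname{Re}H+C\operatorname{Im}s+C$ is a positive harmonic function for large $C$. Herglotz's theorem gives (6.4), for some real $\theta$, together with $\int|U|/(1+\lambda^2)\,d\lambda<\infty$. The latter forces $\xi=0$, so negative poles exist.

Since $\mathcal P[U]=o(|s|)$ in sectors, $g\to i\theta$ there. Evaluating $\operatorname{Im}g=\pi\mathcal P[\rho]$ on rays close to the real axis gives the comparisons of $\theta$ with $\pi$ and $\pi/d'$.

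The function $\Lambda$ is holomorphic in both half-planes and near $0$. It is therefore holomorphic and exponentially decaying in some strip $|\operatorname{Im}x|\le\eta$. Shifting the contour gives $\operatorname{Re}H(iy)\le C-\eta y$, so $\theta\ge\eta>0$.

Now fix $0<\theta'<\theta$ and $C_0$ with $\operatorname{Re}H(iy)\le C_0-\theta'y$ for $y\ge0$. Given $p$, choose $K$ with $K\operatorname{Im}g(iK)>p+1$. The function $y\operatorname{Im}g_n(iy)$ is increasing. Hence, for large $n$ and $k\le pn$, the function $y^{k+2}|M_n(iny)|$ decreases on $[K,\infty)$. For real $x$, Fourier inversion gives
$$\frac{|(\Lambda^n)^{(k)}(x)|}{k!}\le\frac{2Kn}{\pi}\max_{0\le y\le K}\frac{(ny)^k}{k!}|M_n(iny)|\le e^{nC_0+o(n)}\,\theta'^{-k}.$$
Apply Lemma 5.1(c), for every $p$, to the Taylor series of $\Lambda$ at $x$. Its radius of convergence is at least $\theta'$. ∎

The two sides now play symmetric roles. After reflecting and rescaling we may assume $d'\ge1$. If $\theta=\pi$, then $d'=1$ and Proposition 5.4 applies. So assume from now on that
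$$0<\theta<\pi,$$
which implies $\kappa_0<\infty$. Put $x_*=i\theta$.

**Lemma 6.4.** *Both $F$ and $F_-$ are bounded in the unit disc. The singular points of $F$ on the unit circle are exactly $e^{\pm i\theta}$.*

*Proof.* By Lemma 5.3, $V'$ maps the sector $-\pi<\arg(x-x_*)<\pi/2$, near $x_*$, into $\mathbb H$. Map this truncated sector conformally onto $\mathbb H$, sending $x_*$ to $\infty$. The growth bound for Pick functions gives
$$V'(x)=O(|x-x_*|^{-2/3})$$
in closed subsectors. So $\Lambda$ has a finite non-zero limit at $x_*$ in those subsectors, of modulus $e^{\ell(\theta)}$.

We know that $F$ is bounded, and so is $F_-$ if the left analogue of $\kappa_0$ is finite. Otherwise $\theta=\pi/d'$, and $V'$ is real on the side $\arg(x-x_*)=-\pi$ of the sector. The estimate for $V'$ then holds on that side too, and the reflected (6.1) shows that $F_-$ is bounded.

Fix $0<\phi<\pi/4$. Let $\Gamma$ run along $(-\infty,-\theta]$, then straight to $x_*$, and then along the ray $\arg(x-x_*)=(\pi-\phi)/2$. By Cauchy's theorem and continuation in $s$, we have $M_n(s)=\int_\Gamma e^{sx}\Lambda^n\,dx$ for $\arg s=\phi$. On $\Gamma$, the function $\Lambda$ is bounded and continuous, and $\operatorname{Re}(s(x-x_*))\le-c|s||x-x_*|$. With (6.4) this gives
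$$\limsup_{t\to\infty}\mathcal P[U](te^{i\phi})\le\ell(\theta).$$
Since $U\ge-C$, the left side is at least $(1-\phi/\pi)u_*-C\phi/\pi$. Letting $\phi\to0$ gives $u_*\le\ell(\theta)$.

By Lemma 6.2, $F$ is regular at $e^{\pm i\eta}$ for $\theta<\eta\le\pi$. By Lemma 6.3, it is regular there for $0\le\eta<\theta$. The two remaining points are conjugate, so both are singular. ∎

Fix $n$. Splitting the Laplace integral at $0$ expresses $M_n$ as a sum of two series of simple fractions, as in (6.3). By Lemma 6.4 their numerators are square-summable. So
$$M_n(s)\big(1-e^{2\pi i(s-na)}\big)\big(1-e^{2\pi i(s+nb)/d'}\big)$$
is bounded in $\mathbb H$, and the Krein and Cartwright–Levinson theorems apply to $\Psi_n=1/M_n$.

The type $\tau$ equals $\theta$. Indeed, shifting the contour gives $\tau\ge\theta$. If $\tau>\theta$, then $\Lambda^n$ would be holomorphic at $x_*$ with a non-zero value, so $\Lambda$ would be holomorphic there too. Since $|c_k(n)|=1/|\Psi_n'(na+k)|$ whenever $c_k(n)\ne0$, we conclude:
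$$\{k:c_k(n)\ne0\}\text{ has density }\theta/\pi,\text{ and }|c_k(n)|\ge e^{-o(k)}\text{ on this set.}\tag{6.5}$$

## 7. A gap lemma and the end of the proof

**Lemma 7.1.** *Let $f=\sum c_kz^k$ have real coefficients and radius $1$. Suppose its only singular points on the unit circle are $e^{\pm i\theta}$, where $0<\theta<\pi$. Suppose $Z=\{k:c_k=0\}$ has density $1-\theta/\pi$, and $|c_k|\ge e^{-o(k)}$ for $k\notin Z$. Then $\theta=\pi(1-1/m)$ for an integer $m\ge2$, and $Z$ contains all large integers in some residue class modulo $m$.*

*Proof.* Define the entire function
$$A(s)=\frac1{2\pi i}\int f(e^{-x})\,e^{s(x-i\theta)}\,dx.$$
The path runs from $-\delta$ to $-\delta+i\pi$, for a small fixed $\delta>0$, within the domain of regularity and to the right of $i\theta$. With $A^*(s)=\overline{A(\bar s)}$, Cauchy's formula gives
$$c_k=A(k)e^{ik\theta}+A^*(k)e^{-ik\theta}.$$

For any $\varepsilon,\varepsilon'>0$, we can choose the path so that each of its points either has $\operatorname{Re}x\le-\delta_\varepsilon$, or lies within $\varepsilon$ of $i\theta$ and has $\operatorname{Re}x\le\varepsilon'$. So for $\operatorname{Re}s>0$,
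$$|A(s)|\le C_{\varepsilon,\varepsilon'}\,e^{\varepsilon'\operatorname{Re}s+\varepsilon|\operatorname{Im}s|}+C_\varepsilon\,e^{-\delta_\varepsilon\operatorname{Re}s+\pi|\operatorname{Im}s|}.$$
Choose $L=L(T)\to\infty$, with $L/T\to0$ so slowly that the following hold as $T\to\infty$.

* For each fixed $K$, we have $\log|A(s)|\le o(L)$ on $|s-T|\le KL$.
* The window $[T,T+L]$ contains $(1-\theta/\pi+o(1))L$ points of $Z$.
* At the other integers of the window, $\log|c_k|\ge-o(L)$.

Let $G$ be a polynomial in $A$, $A^*$ and their translates. Every sequence $T\to\infty$ has a subsequence along which $L^{-1}\log|G(T+L\zeta)|$ tends to $-\infty$ or to a subharmonic function on $\mathbb C$ bounded above by $0$. Such a function is constant. Call the limit $v(G)\in[-\infty,0]$.

If $v(G)$ is finite, the Riesz measures tend to zero, so $G$ has only $o(L)$ zeros in the window. The lower bound on the coefficients gives $v(A)=v(A^*)=0$. Convergence of gradients gives $(A'/A)(T+L\zeta)\to0$ in $L^1_{\rm loc}$. Hence, for fixed $h$, the ratio $A(s+h)/A(s)$ at $s=T+L\zeta$ tends to $1$ locally in measure. The same holds for $A^*$.

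By the pigeonhole principle, along a subsequence there is a fixed $h\ge1$ such that $k,k+h\in Z$ for at least $cL$ integers $k$ in the window. Each such $k$ is a zero of
$$G(s)=e^{2ih\theta}A(s+h)A^*(s)-A(s)A^*(s+h).$$
So $v(G)=-\infty$, and $G/(AA^*)\to0$ locally in measure. This quotient also tends to $e^{2ih\theta}-1$. Thus $e^{2i\theta}$ is a root of unity, say of order $m\ge2$.

For each residue $j$ modulo $m$, put $A_j=e^{2ij\theta}A+A^*$. Then $|c_k|=|A_j(k)|$ for $k\equiv j$. Since $A$ is a linear combination of any two of the $A_j$, at most one of them has $v(A_j)<0$.

Some class contains at least $cL$ points of $Z$ in the window, so its function has $v(A_j)=-\infty$. By the lower bound on non-zero coefficients, all integers of that class in the window lie in $Z$. Each other class contains only $o(L)$ points of $Z$. Therefore $1-\theta/\pi=1/m$.

This applies to every sequence $T\to\infty$. So for every large integer $T$, exactly one class has all its integers in $[T,T+L]$ in $Z$, and the other classes have only $o(L)$. Comparing the windows at $T$ and $T+1$ shows that this class is eventually constant. ∎

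**End of the proof of Theorem A.** By (6.5), Lemma 7.1 applies to $F$ and to $F^2$. Thus $\theta=\pi-\pi/m$. Put $\Phi(x)=F(e^{-x})=e^{ax}\Lambda(x)$. For $n=1,2$ there is an $m$th root of unity $\epsilon_n$ such that
$$\sum_{j=0}^{m-1}\epsilon_n^{\,j}\,\Phi(x-2\pi ij/m)^n\ \text{ is a polynomial in }e^{-x}\qquad(\operatorname{Re}x>0).\tag{7.1}$$

*Step 1: continuation to a slit strip.* If $\theta<\operatorname{Im}x<2\pi-\theta$, the points $x-2\pi ij/m$ with $1\le j\le m-1$ lie in the strip $|\operatorname{Im}x|<\theta$. So (7.1) with $n=1$ continues $\Phi$ to all such $x$. Thus $\Phi$ is holomorphic on
$$D=\Sigma\setminus\big(x_*+(-\infty,0]\big).$$
It continues across both edges of $\Sigma$, and $V'$ is real on them. It continues across the lower bank of the slit by the series $F_-$, and across the upper bank by (7.1) and $F_-$. By Lemma 5.3, $V'$ maps $D$ injectively into $\mathbb H$, with inverse $g$.

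*Step 2: the tip is a square-root branch point.* In (7.1), only the terms $j=0$ and $j=m-1$ are singular at $x_*$. Put $\widetilde\Phi(x)=\Phi(x-2i\theta)$. For suitable unimodular constants $\eta_1,\eta_2$, the functions
$$G_1=\Phi+\eta_1\widetilde\Phi,\qquad G_2=\Phi^2+\eta_2\widetilde\Phi^2$$
are therefore holomorphic at $x_*$. We have $G_1\not\equiv0$, because $F(0)F'(0)\ne0$ and $e^{2i\theta}\ne1$. Hence
$$\Phi^2+\eta_2\eta_1^{-2}(G_1-\Phi)^2=G_2$$
is a non-trivial equation for $\Phi$, of degree at most two, with holomorphic coefficients. Since $\Phi$ has a finite non-zero limit at $x_*$, the function $V$ is holomorphic in $\tau=(x-x_*)^{1/2}$ near $\tau=0$. So $V'$ is meromorphic in $\tau$.

*Step 3: $V'$ is real on the slit.* If $V'(x_*)$ were in $\mathbb H$, then $g(V')=x$ and $g'\ne0$ would make $V'$ holomorphic in $x$ at $x_*$. This contradicts Lemma 6.4. So $V'(x_*)\in\mathbb R\cup\{\infty\}$.

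Near $x_*$, the domain $D$ is the half-disc $\operatorname{Re}\tau>0$, and $V'$ maps it into $\mathbb H$. So $V'$ is locally injective in $\tau$, and the preimage of $\mathbb R\cup\{\infty\}$ is an analytic arc tangent to the imaginary $\tau$-axis. By (H), $\operatorname{Im}\tau^2$ is constant on each half of this arc, and hence zero. The arc therefore lies on the imaginary axis. By continuation, $V'$ is real on both banks of the slit.

*Step 4: identification.* Compose $V'$ with a conformal map from $\mathbb H$ onto $D$ and apply Lemma 2.1. It follows that $g$ maps $\mathbb H$ conformally onto $D$. By Lemma 6.3, $g(\infty)=x_*$, and by Step 3, $g-x_*=O(s^{-2})$.

So for some $c>a$, the boundary value of $\operatorname{Im}g$ is $0$ on $(-b,a)$, is $\pi$ on $(a,c)$, and is $\pi-\pi/m$ elsewhere. Therefore
$$z=e^{-g(s)}=C\,\frac{a-s}{(c-s)^{1/m}(s+b)^{1-1/m}}.$$
The vanishing of the $s^{-1}$ term of $g$ gives $c=ma+(m-1)b$.

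For $s\in I$, define $w\in(0,1)$ by
$$w^m=\frac{(m-1)(s+b)}{c-s},\qquad\text{so that}\qquad 1-w^m=\frac{m(a-s)}{c-s}.$$
After a translation of $x$ we have $z=(1-w^m)/w^{m-1}$, that is, $w=w_m(z)$. Put $N=(m-1)(a+b)$. Then
$$\frac{d\log w}{d\log z}=-\frac{1-w^m}{m-1+w^m}=\frac{s-a}{N}=\frac1N\,\frac{d\log(e^{ax}\Lambda)}{d\log z}.$$
Hence $\Lambda=Ce^{-ax}w_m(e^{-x})^N$ with $(m-1)a<N$. By (2.2), $N$ is an integer. This is family 6, and Theorem A is proved. ∎

## 8. Sporadic powers

A density outside the list can still have some higher powers that are PF. Let
$$\Lambda(x)=\mathbf 1_{x>0}\,e^{-x}(1-e^{-x})^{2j-1}(1+e^{-x}).$$
Put $T=2jn$ and $y=T-2k$. By the symmetry of Krawtchouk polynomials, the coefficient of $z^k$ in $(1-z)^{T-n}(1+z)^n$ is a non-zero multiple of
$$y,\qquad y^2-T,\qquad y(y^2-3T+2)$$
for $n=1,2,3$ respectively.

Take $j=33^2$. Then $4j=66^2$ and $18j-2=140^2$. So for $n=1,2,3$, exactly $n$ of the $T+1$ coefficients vanish. Thus $\Lambda^n$ is a sum of $T-n+1$ exponentials on $x>0$ that vanishes to order $T-n$ at $0$. Its Laplace transform is therefore the reciprocal of a polynomial with real zeros.

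Hence $\Lambda$, $\Lambda^2$ and $\Lambda^3$ are all PF, although the rates $\{1,\dots,2179\}\setminus\{1090\}$ do not form an arithmetic progression. By Theorem B, only finitely many powers of $\Lambda$ are PF.

We do not know whether "every integer $n$" in Theorem A can be weakened to "infinitely many $n$" for general PF functions, as Theorem B does for Hirschman–Widder densities.
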